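\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\triangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large Lazard ideals in nilpotent rings and two-sided braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nilpotent associative algebra of finite length $n$ has, for each $m\geq 1$, a characteristic ideal $I$ of colength at most $56n/m$ with $I^m=0$. This is optimal up to the constant. In particular, every two-sided brace $A$ of $p$-power order has an ideal of index at most $|A|^{56/p}$ to which the Lazard correspondence for skew braces applies, whatever the order, rank and nilpotency class of $A$. We also obtain a non-commutative form of Eggert's inequality up to an absolute constant, and we answer in the negative a question of Trappeniers on extending the correspondence through roots of unity.
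\end{abstract}
\maketitle

\section{Introduction}
The Lazard correspondence \cite{Lazard} turns a finite $p$-group of nilpotency class less than $p$ into a Lie ring without loss of information. Its analogue for braces goes back to Smoktunowicz \cite{Smoktunowicz}. It was brought into its general form by Trappeniers \cite{Trappeniers}, who showed that skew braces of $p$-power order and $L$-nilpotency class less than $p$ correspond to post-Lie rings with the same two properties. This covers all skew braces of order $p^n$ with $n<p$. When $p$ is fixed and $n$ grows, however, the class can be as large as $n$. It is then natural to ask how much of the structure remains within reach of the correspondence.

Recall that a \emph{brace} is a set $A$ with an abelian group structure $(A,+)$ and a group structure $(A,\circ)$ such that
$$a\circ(b+c)=a\circ b-a+a\circ c$$
for all $a,b,c\in A$. Braces are due to Rump \cite{Rump}, and skew braces, in which the first group may be non-abelian, to Guarnieri and Vendramin \cite{GV}. A brace is \emph{two-sided} if the mirror image of this identity also holds. The finite two-sided braces are exactly the finite nilpotent rings, with $a\circ b=a+b+ab$. Their multiplicative groups include all algebra groups over finite fields. They also include the Sylow $p$-subgroups of the unit group of any ring of $p$-power order.

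Earlier results outside the Lazard range impose other restrictions. Featherstonhaugh, Caranti and Childs \cite{FCC} and Bachiller \cite{Bachiller} compare the two groups of a brace when the additive rank is less than $p-1$. For commutative nilpotent algebras $A$ over a perfect field of characteristic $p$, Eggert \cite{Eggert} conjectured that the ideal $\{x\mid x^p=0\}$ has codimension at most $(\dim A)/p$; see \cite{AK,Bergman} for a discussion. Bergman \cite{Bergman} asked for versions of this inequality with an arbitrary exponent, and also without commutativity.

In Section~\ref{section: preliminaries} we fix notation and prove a lemma on annihilators. In Section~\ref{section: filtered} we study filtrations indexed by real numbers and prove our main result.

\begin{theorem}\label{theorem: main}
Let $k$ be a commutative ring and let $A$ be a nilpotent associative $k$-algebra of finite length $n$ as a $k$-module. For every integer $m\geq 1$ there is an ideal $I$ of $A$, invariant under all automorphisms of the $k$-algebra $A$, such that
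$$I^m=0\qquad\text{and}\qquad \ell(A/I)\leq \frac{56\,n}{m}.$$
\end{theorem}

The bound does not depend on the class of $A$, on its number of generators or on $k$. It cannot be replaced by anything smaller than $\lfloor n/m\rfloor$, see Example~\ref{example: sharp}. The powers of $A$ are of no use for this purpose, since $A/A^2$ alone may carry almost all of the length. Instead we choose a filtration that minimises a convex function of its weights, and we show that such a filtration has few small weights. The idea of studying an optimal filtration through its associated graded object is borrowed from Kempf's work on instability \cite{Kempf}. Over an infinite field, the annihilator lemma is a form of the classical argument on matrices of maximal rank in a linear space \cite{Flanders}.

In Section~\ref{section: lazard} we return to braces and obtain the following.

\begin{theorem}\label{theorem: braces}
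Let $A$ be a two-sided brace of order $p^n$. Then $A$ has a characteristic ideal of index at most $p^{56n/p}$ and of $L$-nilpotency class less than $p$. On the other hand, for all $p$ and $n$ there is a two-sided brace of order $p^n$ in which every subbrace of $L$-nilpotency class less than $p$ has index at least $p^{\lfloor n/p\rfloor}$.
\end{theorem}

Thus, on a logarithmic scale and in the worst case, the part of a two-sided brace that escapes the Lazard correspondence is a fraction of order $1/p$. In the same section we compare the torsion of the two groups of such a brace without any hypothesis on the rank. We also show that the inequality proposed by Bergman holds up to the factor $56$ for all nilpotent associative algebras over all fields.

In \cite[Question 6.3]{Trappeniers} it is asked whether, over $\F_q$, the bound $p$ on the nilpotency index can be raised to $q$ by averaging over roots of unity. In Section~\ref{section: roots} we show that this fails whenever $q$ is not a prime. Our proof of Theorem~\ref{theorem: main} relies on associativity, and we have not been able to extend Theorem~\ref{theorem: braces} to all skew braces. We state this as Question~\ref{question: general}.

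\section{Preliminaries}\label{section: preliminaries}
Throughout, $k$ is a commutative ring with identity. Algebras are associative $k$-algebras which need not have an identity, and ideals are two-sided and are $k$-submodules. The length of a $k$-module $M$ is denoted by $\ell(M)$. So $\ell(M)=\dim M$ if $k$ is a field, and $\ell(M)=\log_p|M|$ if $k=\Z$ and $M$ is a finite abelian $p$-group. For submodules $X,Y$ of an algebra, $XY$ is the submodule spanned by the products $xy$ with $x\in X$, $y\in Y$.

In a brace we write $\lambda_a(b)=-a+a\circ b$ and $a*b=\lambda_a(b)-b$. The $L$-nilpotency class of a non-zero brace $A$ is the largest $c$ with $A^c\neq 0$, where $A^1=A$ and $A^{i+1}$ is additively generated by the elements $a*b$ with $a\in A$, $b\in A^i$. By \cite{Rump}, a finite brace is two-sided if and only if $(A,+,*)$ is a nilpotent ring. The subbraces, ideals and automorphisms of the brace are then the subrings, ideals and automorphisms of the ring, and $A^i$ is the $i$-th power of the ring. We will refer to the following result.

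\begin{theorem}[{\cite[Theorem 5.12]{Trappeniers}}]\label{theorem: correspondence}
Let $p$ be a prime and $c<p$. Skew braces of order $p^n$ and $L$-nilpotency class $c$ are in bijective correspondence with post-Lie rings of order $p^n$ and $L$-nilpotency class $c$.
\end{theorem}

Accordingly, we call an ideal of a brace of $p$-power order a \emph{Lazard ideal} if, as a brace in its own right, it has $L$-nilpotency class less than $p$. In the two-sided case this means that $I^p=0$.

The next lemma is the source of all vanishing statements in this paper. The bound in it is linear in $\ell(W)$ and does not involve $\ell(B)$.

\begin{lemma}\label{lem: annihilators}
Let $G$ be an algebra of finite length and let $U,B,W$ be submodules with $UB\subseteq W$ and $BU\subseteq W$. Then there are submodules $K,L\subseteq U$ such that
$$KBL=0,\qquad \ell(U/K)\leq \ell(W),\qquad \ell(U/L)\leq \ell(W).$$
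\end{lemma}
\begin{proof}
Let $b_1,\dots,b_r$ generate $B$ as a $k$-module. In the polynomial algebra $G[X]=G[X_1,\dots,X_r]$, whose variables are central, put
$$b=b_1X_1+\dots+b_rX_r.$$
Fix a monomial order. Let $K$ consist of $0$ and the leading coefficients of the non-zero $u\in U[X]$ with $ub=0$. Let $L$ consist of $0$ and the leading coefficients of the non-zero $v\in U[X]$ with $bv=0$. Two solutions can be multiplied by monomials so that their leading monomials agree, hence $K$ and $L$ are submodules.

Suppose that $ub=0$ and $bv=0$. Differentiating the first equation with respect to $X_i$ gives $(\partial_iu)b+ub_i=0$. Multiplying on the right by $v$, we obtain $ub_iv=0$. The coefficient in $ub_iv$ of the product of the leading monomials of $u$ and $v$ is $u_0b_iv_0$, where $u_0$ and $v_0$ are the leading coefficients. Hence $KBL=0$.

Let $N_j$ be the number of monomials of degree at most $j$. Right multiplication by $b$ maps the polynomials over $U$ of degree at most $j$ to polynomials over $W$ of degree at most $j+1$. Its kernel therefore has length at least $N_j\ell(U)-N_{j+1}\ell(W)$. If we filter this kernel by leading monomials, we obtain $N_j$ factors, each of which embeds in $K$. Thus
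$$N_j\,\ell(U)-N_{j+1}\,\ell(W)\leq N_j\,\ell(K).$$
Since $N_{j+1}/N_j\to 1$ as $j\to\infty$, it follows that $\ell(U/K)\leq\ell(W)$. The argument for $L$ is symmetric.
\end{proof}

We need a graded and invariant version. The last step of its proof is a standard lattice argument, in the style of \cite{CD}.

\begin{corollary}\label{cor: annihilators}
In Lemma~\ref{lem: annihilators}, assume that $G=\bigoplus_{t\in\R}G_t$ is a graded algebra and that $U$ and $B$ are graded submodules. Let $\Gamma$ be a group acting on $G$ by graded automorphisms which stabilise $U$ and $B$. Then there are graded $\Gamma$-invariant submodules $K,L\subseteq U$ such that
$$KBL=0\qquad\text{and}\qquad \ell(U/K)+\ell(U/L)\leq 2\ell(W).$$
\end{corollary}
\begin{proof}
Call a pair $(K,L)$ of graded submodules of $U$ admissible if $KBL=0$. Take the submodules given by Lemma~\ref{lem: annihilators}, and replace each by the span of the lowest homogeneous components of its elements. This does not change their lengths. The new pair is admissible, because for homogeneous $\beta\in B$ the product of the lowest components of $u$, $\beta$ and $v$ is a homogeneous component of $u\beta v$. So some admissible pair satisfies the required inequality.

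Now consider the admissible pairs for which $\ell(K)+\ell(L)$ is maximal. If $(K,L)$ and $(K',L')$ are two of them, then $(K+K',L\cap L')$ and $(K\cap K',L+L')$ are admissible. The four lengths have the same sum as before, so both new pairs are maximal too. Hence there is a maximal pair whose first member $K$ contains the first members of all the others. Its second member is necessarily $\{v\in U\mid KBv=0\}$. This pair is unique, so it is $\Gamma$-invariant.
\end{proof}

\section{Filtered nilpotent algebras}\label{section: filtered}
In this section $A$ is a nilpotent algebra of finite length $n\geq 1$, and $\Gamma$ is its automorphism group.

\begin{definition}
A \emph{normalised filtration} of $A$ is a descending family $(A_t)_{t>0}$ of $\Gamma$-invariant submodules, indexed by the positive real numbers, such that
\begin{itemize}
\item $A_t=A$ for sufficiently small $t$, and $A_t=0$ for $t>1$,
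\item $A_t=\bigcap_{s<t}A_s$ for all $t>0$,
\item $A_sA_t\subseteq A_{s+t}$ for all $s,t>0$.
\end{itemize}
\end{definition}

All terms of such a filtration are ideals, and only finitely many of them are distinct. We put $A_{t+}=\bigcup_{s>t}A_s$ and $G_t=A_t/A_{t+}$. Then $\gr A=\bigoplus_tG_t$ is a graded algebra of length $n$ on which $\Gamma$ acts. The \emph{weights} of the filtration are the numbers
$$0<w_1\leq\dots\leq w_n\leq 1$$
obtained by listing each $t$ with multiplicity $\ell(G_t)$. Equivalently,
\begin{equation}\label{eq: weights}
w_i\geq t\quad\Longleftrightarrow\quad \ell(A_t)\geq n-i+1.
\end{equation}

\begin{example}\label{example: powers}
If $A^c\neq 0=A^{c+1}$, then $A_t=A^{\lceil ct\rceil}$ is a normalised filtration.
\end{example}

Fix a real number $\delta$ with $0<\delta<1/2$. For $t>0$ define
$$\varphi(t)=\begin{cases}\log(\delta/t)-1+t/\delta&\text{if }t\leq\delta,\\ 0&\text{if }t\geq\delta,\end{cases}
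\qquad\quad \mu(t)=\max\{1-t/\delta,\,0\}.$$
The function $\varphi$ is non-negative, non-increasing and continuously differentiable. It tends to $\infty$ as $t\to 0$, and
\begin{equation}\label{eq: derivative}
t\varphi'(t)=-\mu(t).
\end{equation}

\begin{definition}
The \emph{energy} of a normalised filtration is $\sum_{i=1}^n\varphi(w_i)$. A normalised filtration of minimal energy is called \emph{optimal}.
\end{definition}

\begin{lemma}\label{lem: existence}
An optimal filtration exists.
\end{lemma}
\begin{proof}
Let $A=E_1\supsetneq\dots\supsetneq E_r\supsetneq 0$ be a chain of $\Gamma$-invariant submodules. Whenever $E_iE_j\neq 0$, let $h(i,j)$ be the largest $h$ with $E_iE_j\subseteq E_h$. Consider real numbers satisfying
\begin{equation}\label{eq: polytope}
0<t_1\leq\dots\leq t_r\leq 1,\qquad t_i+t_j\leq t_{h(i,j)}\ \text{ whenever }E_iE_j\neq 0.
\end{equation}
Put $A_t=E_i$, where $i$ is minimal with $t_i\geq t$, and put $A_t=0$ if there is no such $i$. This is a normalised filtration with energy $\sum_i\ell(E_i/E_{i+1})\varphi(t_i)$, where $E_{r+1}=0$. Every normalised filtration arises in this way from the chain of its distinct non-zero terms and its distinct weights.

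The conditions \eqref{eq: polytope} and the formula for the energy depend only on $r$, the lengths of the $E_i$ and the partial function $h$. There are finitely many possibilities for these data. For each of them, the solutions of \eqref{eq: polytope} with energy below a given bound form a compact set, because $\varphi(t)\to\infty$ as $t\to 0$. By Example~\ref{example: powers} there is at least one normalised filtration, so the minimum is attained.
\end{proof}

The following proposition is the main step. It says that, in an optimal filtration, the number of small weights is controlled by the number of weights in any one short interval. If that interval contained too few weights, Corollary~\ref{cor: annihilators} would give large submodules whose elements cannot occur at a certain distance from each other in a non-zero product. Their weights could then be raised.

\begin{proposition}\label{prop: window}
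Let $w_1,\dots,w_n$ be the weights of an optimal filtration, and let $2\delta\leq d\leq 1$. Then
$$(1-d)\sum_{i=1}^n\mu(w_i)\leq 2\,\#\{i\mid d-2\delta<w_i<d+\delta\}.$$
\end{proposition}
\begin{proof}
In $\gr A$ consider the graded submodules
$$U=\bigoplus_{t<\delta}G_t,\qquad B=\bigoplus_{d-2\delta<t<d}G_t,\qquad W=\bigoplus_{d-2\delta<t<d+\delta}G_t.$$
We have $UB\subseteq W$ and $BU\subseteq W$. By Corollary~\ref{cor: annihilators} there are graded $\Gamma$-invariant submodules $K=\bigoplus K_t$ and $L=\bigoplus L_t$ of $U$ with
\begin{equation}\label{eq: KL}
KBL=0,\qquad \ell(U/K)+\ell(U/L)\leq 2\ell(W).
\end{equation}
Let $\tilde K_t$ and $\tilde L_t$ be the preimages of $K_t$ and $L_t$ in $A_t$.

A \emph{letter} is a triple $(x,t,\sigma)$, where $t$ is one of the weights, $x\in A_t$, and $\sigma$ is a subset of a set of two labels $\{\mathsf K,\mathsf L\}$. We require that $x\in\tilde K_t$ if $\mathsf K\in\sigma$, that $x\in\tilde L_t$ if $\mathsf L\in\sigma$, and that $\sigma=\varnothing$ if $t\geq\delta$. A \emph{word} is a non-empty finite sequence of letters $(x_i,t_i,\sigma_i)$, $1\leq i\leq r$. Its \emph{product} is $x_1\cdots x_r$ and its \emph{weight} is $\sum_it_i$. For $\eps>0$ its \emph{value} is
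$$\sum_{i=1}^rt_i(1+\eps|\sigma_i|).$$
A word with non-zero product has weight at most $1$, and so has at most $1/w_1$ letters. Hence such words have only finitely many weights and, for fixed $\eps$, only finitely many values. Put $\rho=1+(1+d)\eps$.

We claim that, for all sufficiently small $\eps$, every word with non-zero product has value at most $\rho$. The words with non-zero product and weight less than $1$ have weight at most $1-\gamma$ for some fixed $\gamma>0$. Their value is at most $(1-\gamma)(1+2\eps)$, which is less than $1$ for small $\eps$.

So consider a word of weight exactly $1$ with non-zero product. Let $\bar x_i$ be the class of $x_i$ in $G_{t_i}$. Since $A_{1+}=0$, we have $\bar x_1\cdots\bar x_r\neq 0$ in $\gr A$. Divide $(0,1]$ into the consecutive intervals
$$J_i=(t_1+\dots+t_{i-1},\ t_1+\dots+t_i].$$
Let $S_K$ be the union of the $J_i$ with $\mathsf K\in\sigma_i$, and let $S_L$ be the union of the $J_i$ with $\mathsf L\in\sigma_i$. The value of the word is $1+\eps(|S_K|+|S_L|)$, where $|\cdot|$ denotes Lebesgue measure.

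Suppose that $s\in J_i$ and $s+d\in J_j$, with $\mathsf K\in\sigma_i$ and $\mathsf L\in\sigma_j$. Both $t_i$ and $t_j$ are less than $\delta$, and $d\geq2\delta$, so $i<j$. The distance $t_{i+1}+\dots+t_{j-1}$ between the two intervals lies strictly between $d-2\delta$ and $d$. In particular it is positive, so $j>i+1$, and $\bar x_{i+1}\cdots\bar x_{j-1}\in B$. But then $\bar x_i\cdots\bar x_j\in KBL=0$, a contradiction. Therefore $S_K+d$ and $S_L$ are disjoint subsets of $(0,1+d]$. This gives $|S_K|+|S_L|\leq 1+d$ and proves the claim.

For such $\eps$, let $A'_t$ be the span of the products of all words of value at least $\rho t$. Values add under concatenation, so $A'_sA'_t\subseteq A'_{s+t}$. By the claim, $A'_t=0$ for $t>1$. The letters $(x,w_1,\varnothing)$ show that $A'_t=A$ for small $t$. The set of letters is stable under $\Gamma$, and only finitely many values are relevant. Hence $(A'_t)_{t>0}$ is a normalised filtration. Let $w'_1\leq\dots\leq w'_n$ be its weights.

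To estimate them, refine the original filtration at every weight $t$ to
$$A_t\supseteq\tilde K_t+\tilde L_t\supseteq\tilde K_t\cap\tilde L_t\supseteq A_{t+},$$
and give these three factors the numbers $0$, $1$ and $2$, in this order. List the numbers of all factors from the top of $A$ downwards, each as often as the length of its factor. This gives a sequence $\kappa_1,\dots,\kappa_n$ with
\begin{equation}\label{eq: kappa}
\sum_{i\,:\,w_i=t}\kappa_i=\ell(K_t+L_t)+\ell(K_t\cap L_t)=\ell(K_t)+\ell(L_t).
\end{equation}
If the index $i$ belongs to the factor $E/E'$ of the refined chain, then $\ell(E)\geq n-i+1$. Moreover, $E$ is spanned by the products of one-letter words of value $w_i(1+\e\kappa_i)$\let\e\relax. By \eqref{eq: weights},
$$w'_i\geq w_i\,\frac{1+\eps\kappa_i}{1+(1+d)\eps}.$$
Since $\varphi$ is non-increasing, \eqref{eq: derivative} now yields
$$\sum_{i=1}^n\varphi(w'_i)\leq\sum_{i=1}^n\varphi(w_i)-\eps\sum_{i=1}^n\mu(w_i)(\kappa_i-1-d)+o(\eps)$$
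as $\eps\to0$. The original filtration is optimal, so
$$\sum_{i=1}^n\mu(w_i)\kappa_i\leq(1+d)\sum_{i=1}^n\mu(w_i).$$
On the other hand, $0\leq\mu\leq1$ and $\mu(t)=0$ for $t\geq\delta$. So \eqref{eq: kappa} and \eqref{eq: KL} give
$$\sum_{i=1}^n\mu(w_i)\kappa_i\geq 2\sum_{i=1}^n\mu(w_i)-\ell(U/K)-\ell(U/L)\geq 2\sum_{i=1}^n\mu(w_i)-2\ell(W).$$
Combining the last two inequalities proves the statement.
\end{proof}

\begin{corollary}\label{cor: small weights}
An optimal filtration has at most $24\delta n/(1-2\delta)^2$ weights that are less than or equal to $\delta/2$.
\end{corollary}
\begin{proof}
Integrate the inequality of Proposition~\ref{prop: window} over $d\in[2\delta,1]$. Each index $i$ contributes to the right-hand side only for $d$ in an interval of length $3\delta$. Hence
$$\frac{(1-2\delta)^2}{2}\sum_{i=1}^n\mu(w_i)\leq 6\delta n.$$
It remains to note that $\mu(t)\geq1/2$ for $t\leq\delta/2$.
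\end{proof}

We can now prove Theorem~\ref{theorem: main}.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
If $A=0$ or $m\leq56$, take $I=0$. Otherwise put $\delta=2/m$ and choose an optimal filtration. Let $I=A_{(1/m)+}$, which is a $\Gamma$-invariant ideal. We have $I=A_s$ for some $s>1/m$, so $I^m\subseteq A_{ms}=0$. The colength of $I$ is the number of weights that are at most $1/m$. By Corollary~\ref{cor: small weights},
\[
\ell(A/I)\leq\frac{48\,n}{m\,(1-4/m)^2}\leq 48\left(\frac{57}{53}\right)^2\frac{n}{m}\leq\frac{56\,n}{m}.\qedhere
\]
\end{proof}

The first example below shows that the order $n/m$ is correct, even for subalgebras of commutative algebras. The second shows that associativity cannot simply be dropped.

\begin{example}\label{example: sharp}
Let $k$ be a field and $A=tk[t]/(t^{n+1})$. An element whose lowest term has degree at most $n/m$ has non-zero $m$-th power. So every subalgebra $S$ with $S^m=0$ lies in $A^{\lfloor n/m\rfloor+1}$, and has codimension at least $\lfloor n/m\rfloor$.
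\end{example}

\begin{example}
Let $k$ be a field. Consider the non-associative nilpotent algebra with basis $e_1,\dots,e_n$, in which $e_ie_i=e_{i+1}$ for $i<n$ and all other products of basis elements vanish. A subalgebra of dimension $r\geq1$ contains an element whose first non-zero coordinate has index at most $n-r+1$. This element can be squared $r-1$ times without becoming zero. So a subalgebra in which all products of $m$ factors vanish has dimension at most $1+\log_2m$, however large $n$ is.
\end{example}

\section{Lazard ideals of two-sided braces}\label{section: lazard}

\begin{proof}[Proof of Theorem~\ref{theorem: braces}]
The ring $(A,+,*)$ is a nilpotent $\Z$-algebra of length $n$. Theorem~\ref{theorem: main} with $m=p$ gives a characteristic ideal $I$ with $I^p=0$ and $|A:I|\leq p^{56n/p}$. This is a Lazard ideal of the brace. For the second statement, take $k=\F_p$ and $m=p$ in Example~\ref{example: sharp}.
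\end{proof}

By Theorem~\ref{theorem: correspondence}, the ideal $I$ is completely described by a pre-Lie ring. By \cite[Example 5.11]{Trappeniers} this is the ring $I$ itself, and $x\mapsto\exp(x)-1$ is an isomorphism from the Lazard group of its commutator Lie ring onto $(I,\circ)$. For other values of $m$, Theorem~\ref{theorem: main} gives the following information on the multiplicative group.

\begin{corollary}\label{cor: groups}
Let $A$ be a finite two-sided brace and let $m\geq2$. Then $(A,\circ)$ has a normal subgroup of nilpotency class less than $m$ and of index at most $|A|^{56/m}$.
\end{corollary}
\begin{proof}
The ring $A$ is the direct product of its primary components. Applying Theorem~\ref{theorem: main} to each of them gives an ideal $I$ with $I^m=0$ and $|A:I|\leq|A|^{56/m}$. The subgroup $(I,\circ)$ is normal, and the powers of $I$ form a central series of it.
\end{proof}

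The results of \cite{FCC,Bachiller} say that, for small additive rank, the two groups of a brace have the same number of elements of each order. For arbitrary rank we get an approximate comparison in one direction.

\begin{corollary}
Let $A$ be a two-sided brace of $p$-power order, let $j\geq1$ and put $\Omega=\{a\in A\mid p^ja=0\}$. Then $(A,\circ)$ has a normal subgroup of exponent dividing $p^j$, of nilpotency class less than $p$, and of order at least $|\Omega|^{1-56/p}$.
\end{corollary}
\begin{proof}
The set $\Omega$ is an ideal of the ring $A$. By Theorem~\ref{theorem: main}, the ring $\Omega$ has a characteristic ideal $I$ with $I^p=0$ and $|I|\geq|\Omega|^{1-56/p}$. Conjugation by an element of $(A,\circ)$ is a ring automorphism of $\Omega$, so $(I,\circ)$ is normal in $(A,\circ)$. Its class is less than $p$. The $p^j$-th power of $x\in I$ in $(A,\circ)$ is
$$\sum_{i=1}^{p-1}\binom{p^j}{i}x^i.$$
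This is zero, because $p^j$ divides each of these binomial coefficients.
\end{proof}

We end this section with Bergman's question. Let $A$ be a finite-dimensional commutative nilpotent algebra over an algebraically closed field, and let $V$ be a subspace all of whose non-zero elements have non-zero $m$-th power. In \cite{Bergman} it is asked whether $\dim A\geq m\dim V$; for $m$ equal to the characteristic this is Eggert's inequality. It is also asked there whether commutativity and the hypothesis on the field can be removed. Up to a constant factor, both can.

\begin{corollary}
Let $A$ be a finite-dimensional nilpotent associative algebra over any field. Let $V$ be a subspace such that $x^m\neq0$ for all non-zero $x\in V$. Then $56\dim A\geq m\dim V$.
\end{corollary}
\begin{proof}
The subspace $V$ meets the ideal of Theorem~\ref{theorem: main} trivially.
\end{proof}

\begin{remark}
Over arbitrary fields some constant is necessary. Let $V$ be a Euclidean space and $A=V\oplus\R z$, where $xy=\langle x,y\rangle z$ for $x,y\in V$ and $z$ annihilates $A$. Then no non-zero element of $V$ has square zero, while $\dim A=\dim V+1$.
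\end{remark}

\section{Differentiation through roots of unity}\label{section: roots}
A different way of leaving the Lazard range was proposed in \cite{Trappeniers}. Let $q=p^f$. An \emph{$\F_q$-brace} is a brace whose additive group is an $\F_q$-vector space on which all maps $\lambda_a$ are linear \cite{CCS}. Put $A^{[1]}=A$, and for $i\geq2$ let $A^{[i]}$ be additively generated by the elements $a*b$ with $a\in A^{[j]}$, $b\in A^{[i-j]}$ and $0<j<i$. Let $\xi$ be a generator of $\F_q^\times$. Then \cite[Question 6.3]{Trappeniers} asks whether the condition $A^{[q]}=0$ ensures that
\begin{equation}\label{eq: average}
a\tr b=\frac{1}{q-1}\sum_{i=0}^{q-2}\xi^i\lambda_{\xi^{-i}a}(b)
\end{equation}
is a pre-Lie product. The question is modelled on \cite[Proposition 6.2]{Trappeniers}, which deals with roots of unity of order $p-1$. The obstacle for $f\geq2$ is that a polynomial of degree $p$, followed by a power of the Frobenius map, can scale like a linear map.

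\begin{proposition}
For every $q=p^f$ with $f\geq2$ there is a finite $\F_q$-brace $A$ with $A^{[q]}=0$ for which \eqref{eq: average} is not additive in $a$.
\end{proposition}
\begin{proof}
Let $C$ be the maximal ideal of $\F_q[x_1,\dots,x_p]/(x_1^2,\dots,x_p^2)$, so that $C^{p+1}=0$. Write $c\in C$ as $\sum_Sc_S\prod_{i\in S}x_i$, where $S$ runs over the non-empty subsets of $\{1,\dots,p\}$. Define
$$\chi(c)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}c_S,$$
where $\pi$ runs over the partitions of the set $\{1,\dots,p\}$. Over $\Q$, this polynomial is the coefficient of $x_1\cdots x_p$ in $\log(1+c)$. Hence $\chi(c+c'+cc')=\chi(c)+\chi(c')$ is an identity of polynomials with integer coefficients, and it holds in $C$. So $\psi(c)=\chi(c)^{q/p}$ defines a homomorphism from $(C,\circ)$ to $(\F_q,+)$.

On the vector space $A=C\oplus\F_q\oplus\F_q$ define linear maps
$$\lambda_{(c,y,z)}(c',y',z')=(c'+cc',\ y',\ z'+\psi(c)y'),$$
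and put $a\circ b=a+\lambda_a(b)$. These maps are invertible and satisfy $\lambda_{a\circ b}=\lambda_a\lambda_b$, so $A$ is an $\F_q$-brace. We have
$$(c,y,z)*(c',y',z')=(cc',\ 0,\ \psi(c)y').$$
By induction, $A^{[i]}\subseteq C^i\oplus0\oplus\F_q$ for $i\geq2$. Let $i\geq p+2$, and take $a\in A^{[j]}$ and $b\in A^{[i-j]}$. The first coordinate of $a*b$ lies in $C^i=0$. Its last coordinate can only be non-zero if $i-j=1$, but then the first coordinate of $a$ lies in $C^{i-1}=0$. Hence $A^{[i]}=0$. Since $q\geq p^2\geq p+2$, we get $A^{[q]}=0$.

Write $\chi=\chi_1+\dots+\chi_p$ with $\chi_j$ homogeneous of degree $j$, and take $a=(c,0,0)$ and $b=(0,1,0)$. Then
$$\lambda_{\xi^{-i}a}(b)=\Bigl(0,\ 1,\ \sum_{j=1}^p\xi^{-ijq/p}\chi_j(c)^{q/p}\Bigr).$$
The sum $\sum_{i=0}^{q-2}\xi^{ie}$ equals $q-1$ if $q-1$ divides $e$, and vanishes otherwise. As $f\geq2$, we have $q>2$ and $0<jq/p-1<q-1$ for $1\leq j<p$. So only the term $j=p$ survives in \eqref{eq: average}, and
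$$a\tr b=\Bigl(0,\ 0,\ \bigl((-1)^{p-1}(p-1)!\,c_{\{1\}}\cdots c_{\{p\}}\bigr)^{q/p}\Bigr).$$
This vanishes for each of $c=x_1,\dots,x_p$, but not for $c=x_1+\dots+x_p$.
\end{proof}

The bound $p$ can therefore not be removed in this way, whereas Theorem~\ref{theorem: braces} shows that in the two-sided case it can be met by passing to an ideal of small index. Associativity enters the proof of Proposition~\ref{prop: window} when we treat the letters between two given ones as a single element of $B$. There is no such step for iterated Lie brackets. The following question includes the case of finite $p$-groups, viewed as trivial skew braces.

\begin{question}\label{question: general}
Is there an absolute constant $C$ such that every skew brace of order $p^n$ has an ideal of index at most $p^{Cn/p}$ and of $L$-nilpotency class less than $p$?
\end{question}

\end{document}
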